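\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}

\title{Bounded Solutions of the $T$- and $S$-Symmetric Nonlocal Modified KdV Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G\"urses and Pekcan obtained one-, two-, and three-soliton solutions of the time reflection ($T$) and space reflection ($S$) symmetric complex mKdV equations. All of their examples for these two equations are singular or unbounded. We prove that the $S$-symmetric equation, with either sign of the nonlinearity, has a bounded $N$-soliton solution if and only if $N$ is even. The focusing $T$-symmetric equation has one for every even $N$, while every $N$-soliton solution of the defocusing one is singular. We also prove a converse to the Hirota construction. Every bounded smooth solution on the plane, with no decay assumed, is a quotient of entire functions and a geometrically convergent limit of soliton solutions of the same equation. If it has a period, it is a finite-gap solution.

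\noindent\textbf{Keywords:} Nonlocal mKdV equations, Hirota method, Bounded solitons, Tau function.
\end{abstract}

\section{Introduction}

The third flow of the AKNS hierarchy \cite{AKNS} is the coupled mKdV system
\[
aq_t=-\tfrac14q_{xxx}+\tfrac32qrq_x,\qquad ar_t=-\tfrac14r_{xxx}+\tfrac32qrr_x .
\]
Ablowitz--Musslimani type reductions \cite{AM} identify $r$ with a real multiple $k\bar q$ evaluated at a reflected point. If only one of the variables is reflected, $a$ must be imaginary. After real rescalings we may then take $4a=i$ and $k=\pm1$, so that
\begin{equation}\label{sys}
q_t=i(q_{xxx}-6qrq_x),\qquad r_t=i(r_{xxx}-6qrr_x).
\end{equation}
The reduction
\begin{equation}\label{red}
r(x,t)=k\bar q(\varepsilon x,-\varepsilon t),\qquad \varepsilon=\pm1,
\end{equation}
gives two equations, each called focusing for $k=-1$ and defocusing for $k=1$.

\medskip\noindent 1. $T$-symmetric equation ($\varepsilon=1$):
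\begin{equation}\label{T}
q_t(x,t)=i\big[q_{xxx}(x,t)-6k\,\bar q(x,-t)q(x,t)q_x(x,t)\big].
\end{equation}
2. $S$-symmetric equation ($\varepsilon=-1$):
\begin{equation}\label{S}
q_t(x,t)=i\big[q_{xxx}(x,t)-6k\,\bar q(-x,t)q(x,t)q_x(x,t)\big].
\end{equation}

G\"urses and Pekcan \cite{GP} used the Hirota method to find one-soliton solutions of two types, and two- and three-soliton solutions of the first type, for (\ref{T}), (\ref{S}) and the space-time ($ST$) symmetric equations. Their examples for (\ref{T}) and (\ref{S}) are all singular, except one whose amplitude grows exponentially in time. The $ST$-symmetric equations are better understood: regular solitons and determinant formulas of every order are known \cite{JZ,CDLZ,YY}. Cen, Correa and Fring \cite{CCF} gave $N$-soliton formulas for nonlocal Hirota equations that contain (\ref{T}) and (\ref{S}) as special cases. For nonlocal NLS equations, Yang \cite{Y} found that multi-solitons typically collapse, and Tang, Hu and Ling \cite{THL} gave a sufficient condition for regularity in the reverse-time case. To our knowledge, no multi-soliton solution of (\ref{T}) or (\ref{S}) has been shown to be bounded, and the general bounded solution has not been studied.

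Our purpose is to find out which soliton numbers allow bounded solutions, and how much of the set of bounded solutions the Hirota method reaches. An $N$-soliton solution, defined in Section 2.1, depends on $2N$ distinct wave numbers $z_j$. We call it \emph{bounded} if $q$ and $r$ are nonsingular and bounded on the whole real $(x,t)$-plane.

\begin{thm}\label{A}
Let $N\ge1$, and allow solitons of either type or of mixed type.
\begin{enumerate}
\item[(a)] For each $k=\pm1$, equation (\ref{S}) has a bounded $N$-soliton solution if and only if $N$ is even.
\item[(b)] For $k=1$, every $N$-soliton solution of (\ref{T}) has a singularity at $t=0$.
\item[(c)] For $k=-1$, equation (\ref{T}) has a bounded $N$-soliton solution for every even $N$. For odd $N$, a bounded one would need at least three wave numbers in the right half-plane with real cubes summing to zero. In particular there is none for $N=1$, and none with $N$ distinct velocities when $N$ is odd.
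\end{enumerate}
The solutions constructed for even $N$ are exponentially localized along $N$ lines and split into $N$ solitary waves as $t\to\pm\infty$.
\end{thm}

\begin{thm}\label{B}
There is an absolute constant $\rho$ with the following property. Let $(q,r)$ be a smooth solution of (\ref{sys}) on $\R^2$ with $|q|,|r|\le K$, where $K>0$.
\begin{enumerate}
\item[(a)] We have $q=F/f$ and $r=G/f$, where $F,G,f$ are entire on $\C^2$ and $f\ne0$ on $\R^2$. Here $f$ is the Fredholm determinant (\ref{fred}), built from two functions holomorphic in $|z|>\rho K$.
\item[(b)] There are $N$-soliton solutions $(q_N,r_N)$ with all $|z_j|<2\rho K$ such that, on each compact subset of $\R^2$, they are nonsingular for large $N$ and $|q-q_N|+|r-r_N|=O(2^{-N})$. If $q$ solves (\ref{T}) or (\ref{S}), then $q_N$ can be chosen to solve the same equation.
\item[(c)] If $(q,r)$ is invariant under a nonzero translation of $\R^2$, then it is a finite-gap solution.
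\end{enumerate}
\end{thm}

Theorem \ref{B} places every bounded solution in the class of Segal and Wilson \cite{SW}. For the KdV equation, the corresponding link between Weyl functions, tau functions and limits of solitons is known for potentials that are \emph{assumed} to be reflectionless at high energy \cite{Mar,Kot}. Here the analogous property is deduced from boundedness alone. The closest precedent known to us is due to Liu and Wei \cite{LW}, who showed that the reflection coefficient vanishes for multiple-end solutions of the elliptic sine-Gordon equation. Part (c) is an analogue of the finite type theorems for tori of Pinkall and Sterling \cite{PS} and Hitchin \cite{H}, and its proof follows Hitchin's use of the monodromy.

In Section 2 we recall the $N$-soliton solution of (\ref{sys}) and derive conditions for its boundedness. In Section 3 we impose the reductions, give explicit examples and prove Theorem \ref{A}. In Section 4 we prove Theorem \ref{B} and deduce an exact boundedness criterion. An estimate for derivatives is proved in the Appendix.

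\section{Hirota Solutions of the Coupled MKdV System}

The system (\ref{sys}) is the compatibility condition of
\begin{equation}\label{lax}
\Psi_x=U\Psi,\quad \Psi_t=iV\Psi,\qquad
U=\begin{pmatrix}z/2&q\\ r&-z/2\end{pmatrix},
\end{equation}
where $V_{11}=-V_{22}=\frac12z^3-qrz+qr_x-rq_x$ and
\[
V_{12}=qz^2+q_xz+q_{xx}-2q^2r,\qquad V_{21}=rz^2-r_xz+r_{xx}-2qr^2 .
\]
We write $\xi=zx+iz^3t$, $\sigma_3=\operatorname{diag}(1,-1)$ and $E=e^{\xi\sigma_3/2}$.

\subsection{$N$-Soliton Solution of the MKdV System}

The \emph{data} of an $N$-soliton solution are $2N$ pairs $(z_j,c_j)$ with distinct $z_j\in\C$ and nonzero $c_j\in\C$. Put $\xi_j=z_jx+iz_j^3t$, $w_j=c_je^{\xi_j}$, $w_A=\prod_{j\in A}w_j$ and
\begin{equation}\label{tau}
\tau_n=\sum_{\substack{A\subset\{1,\dots,2N\}\\ |A|=n}}\ \frac{w_A}{\prod_{j\in A,\ l\notin A}(z_l-z_j)} .
\end{equation}
The $N$-soliton solution is
\begin{equation}\label{sol}
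q=(-1)^{N-1}\frac{\tau_{N+1}}{\tau_N},\qquad r=(-1)^{N-1}\frac{\tau_{N-1}}{\tau_N}.
\end{equation}

This is Hirota's formula written symmetrically. Set $z_j=k_j$ and $z_{N+j}=-\ell_j$ for $j\le N$, and let $\Delta$ denote the Vandermonde product. The coefficient of $w_A$ in (\ref{tau}) is $(-1)^{n(n-1)/2}\Delta(z_A)^2$ times a product of one constant for each $j\in A$. Divide by the term $A=\{N+1,\dots,2N\}$ and absorb constants into $e^{\theta_j}\propto w_j$ and $e^{\eta_j}\propto1/w_{N+j}$. The denominator and the two numerators in (\ref{sol}) become
\[
\sum_{A,B\subset\{1,\dots,N\}}(-1)^{\min(|A|,|B|)}\frac{\Delta(k_A)^2\Delta(\ell_B)^2}{\prod_{j\in A,\,l\in B}(k_j+\ell_l)^2}\,e^{\sum_A\theta_j+\sum_B\eta_l},
\]
summed over $|A|-|B|=0$, $1$ and $-1$ respectively. For $N\le3$ these are the solutions of \cite{GP}.

We shall use two elementary facts.

\medskip\noindent\textbf{(F1)} A nonzero finite exponential sum in $y$, whose exponents have largest real part $\mu$, is $O(e^{\mu y})$ but not $o(e^{\mu y})$ as $y\to+\infty$. Restrict $\tau_n$ to a line with direction $p\in\R^2$ for which the numbers $\xi_j(p)$ are distinct, and order these numbers by real part and then by imaginary part. The sum of the $n$ largest occurs exactly once as an exponent, so it does not cancel. In particular $\tau_n(\cdot,t)\not\equiv0$ for every $t$.

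\medskip\noindent\textbf{(F2)} Let $P(z)=z^NI+\cdots$ be a $2\times2$ matrix polynomial whose determinant has simple zeros $z_j$. A polynomial row $u$ of degree less than $N$ that annihilates $\ker P(z_j)$ at every $z_j$ is zero, because $uP^{-1}$ is entire and vanishes at infinity.

\medskip
The next proposition is the standard polynomial dressing construction \cite{NM}. We include the proof to fix the formulas.

\begin{pro}\label{dress}
Where $\tau_N\neq0$ there is a unique $P=z^NI+P_1z^{N-1}+\dots+P_N$ with $P(z_j)(w_j,1)^T=0$ for all $j$. Its determinant is $\Pi(z)=\prod(z-z_j)$, and its columns have no zeros. The functions (\ref{sol}) equal $-(P_1)_{12}$ and $(P_1)_{21}$, they solve (\ref{sys}), and
\begin{equation}\label{log}
qr=-\partial_x^2\log\tau_N .
\end{equation}
The pair $(q,r)$ determines the data.
\end{pro}

\begin{proof}
Let $D_n$ be the determinant with rows
\[
(w_j,\,w_jz_j,\dots,w_jz_j^{n-1},\,1,\,z_j,\dots,z_j^{2N-n-1}).
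\]
Laplace expansion gives $D_n=\tau_n\prod_{j<l}(z_l-z_j)$. The linear system for each row of $P$ has determinant $D_N$. Cramer's rule gives the stated off-diagonal entries of $P_1$, and $(P_1)_{11}=-\partial_x\log\tau_N$. The monic polynomial $\det P$ vanishes at each $z_j$, so it is $\Pi$. Its zeros are simple, so $\ker P(z_j)$ is spanned by $(w_j,1)^T$. Hence no column vanishes.

At $z_j$ the matrix $\Psi=PE$ annihilates the constant vector $(c_j,1)^T$, and so do $\Psi_x$ and $\Psi_t$. Thus $\Psi_x\Psi^{-1}$ and $\Psi_t\Psi^{-1}$ have no poles. They are the polynomial parts of $zR/2$ and $iz^3R/2$, where $R=P\sigma_3P^{-1}$. The first is $U$. The relations $R_x=[U,R]$, $R^2=I$ and $R(\infty)=\sigma_3$ determine the expansion of $R$ recursively, and show that the second is $iV$. So (\ref{sys}) holds. The $(1,1)$ entry of $\Psi_x=U\Psi$ gives $\partial_x(P_1)_{11}=qr$, which is (\ref{log}).

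If $\tilde P$ gives the same pair, then locally $P^{-1}\tilde P=Eg(z)E^{-1}$. The left side is rational in $z$ for every $(x,t)$, so $g$ is diagonal and rational. Its diagonal entries have no zeros or poles, because the columns of $P$ and $\tilde P$ have no zeros. Hence $g=I$.
\end{proof}

By (\ref{log}) and (F1), every zero of $\tau_N$ is a double pole of $qr$ in $x$. The solution is therefore nonsingular exactly when $\tau_N\ne0$ on $\R^2$.

\subsection{Necessary Conditions for Boundedness}

If $\Re z_j\neq0$, define the velocity $v_j$, the frequency $\omega_j$ and the sign $s_j$ by
\[
v_j=\frac{\Im z_j^3}{\Re z_j},\qquad \omega_j=z_j^3-iv_jz_j,\qquad s_j=\sgn\Re z_j .
\]
Then $v_j$ and $\omega_j$ are real, and $\xi_j=z_j(x-v_jt)+i\omega_jt$.

\begin{lem}\label{nec}
Suppose that the $N$-soliton solution is bounded and that all $z_j\ne0$. Then no $z_j$ is imaginary, exactly $N$ of them have positive real part, and for every $v\in\R$
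\begin{equation}\label{bal}
\sum_{j:\,v_j=v}s_j=0,\qquad \sum_{j:\,v_j=v}s_j\omega_j=0 .
\end{equation}
\end{lem}

\begin{proof}
Each $h_j=\Re\xi_j$ is a nonzero linear form on $\R^2$. We first show that exactly $N$ of the $h_j(p)$ are positive whenever none is zero. After a small change of $p$ the $\xi_j(p)$ are distinct. Label them so that $h_1(p)\ge h_2(p)\ge\cdots$. On the ray through $p$, the bounds $|\tau_{N\pm1}|\le C|\tau_N|$ and (F1) give $h_{N+1}(p)\le0\le h_N(p)$, as required.

Now let $p,p'$ be any basis of $\R^2$, and let $A_\pm=\{j:h_j(p\pm\delta p')>0\}$ for small $\delta>0$. Both sets have $N$ elements, so
\begin{equation}\label{b1}
\sum_{j:\,h_j(p)=0}\sgn h_j(p')=0 .
\end{equation}
Consider the parallelogram of points $yp+y'p'$ with $Y\le y\le Y+L$ and $|y'|\le b$. Fix $b$ large and then $Y$ large. On the side $y'=\pm b$, the term $A_\pm$ of $\tau_N$ exceeds twice the sum of the moduli of the other terms. The increment of $\arg\tau_N$ along this side is therefore $L\Im\sum_{A_\pm}\xi_j(p)+O(1)$ as $L\to\infty$.

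On the two short sides, $\Re\tau_N$ solves a fixed linear differential equation in $y'$ with constant coefficients. It either vanishes identically or has a bounded number of zeros on $[-b,b]$. So the increments there are $O(1)$. The total increment is zero, since $\tau_N$ has no zeros. Letting $L\to\infty$ gives
\begin{equation}\label{b2}
\sum_{j:\,h_j(p)=0}\sgn h_j(p')\,\Im\xi_j(p)=0 .
\end{equation}

Take $p=(1,0)$ and $p'=(0,1)$. An imaginary $z_j=i\beta_j$ has $h_j(p')=\beta_j^3$, so (\ref{b2}) reads $\sum|\beta_j|=0$. Thus no $z_j$ is imaginary, and the first step applied to $p$ shows that $N$ of them have positive real part. Finally, $p=(v,1)$ and $p'=(1,0)$ turn (\ref{b1}) and (\ref{b2}) into (\ref{bal}).
\end{proof}

\subsection{A Sufficient Condition and Superposition}

Put $W=\prod_j\max(1,|w_j|)$. Every $\tau_n$ is $O(W)$. Hence the solution is bounded if
\begin{equation}\label{D}
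\inf_{\R^2}\,|\tau_N|/W>0 .
\end{equation}
We shall see in Corollary \ref{crit} that (\ref{D}) is also necessary.

\begin{lem}\label{glue}
Let $\{(z_j,c_j)\}$ and $\{(z_l',c_l')\}$ be $N$- and $N'$-soliton data satisfying (\ref{D}), with all $z_j\ne0$. For all small $\lambda>0$, the data $\{(z_j,c_j)\}\cup\{(\lambda z_l',c_l')\}$ also satisfy (\ref{D}).
\end{lem}

\begin{proof}
Evaluate $w_l'$, $\tau'_{N'}$ and $W'$ at $(\lambda x,\lambda^3t)$, and let $\hat\tau$ be the denominator (\ref{tau}) of the union. Its terms are indexed by pairs $A,A'$ with $|A|+|A'|=N+N'$. Such a term is the product of the terms $A$ and $A'$ of the two separate families, divided by
\[
\lambda^{N'^2-(|A'|-N')^2}\prod_{j\in A,\,l\notin A'}(\lambda z_l'-z_j)\prod_{j\notin A,\,l\in A'}(z_j-\lambda z_l').
\]
The double product has a nonzero limit as $\lambda\to0$. If $|A'|=N'$, this limit is $\chi=(-1)^{NN'}\prod_jz_j^{N'}$, independently of $A$ and $A'$. All other terms carry an extra positive power of $\lambda$. Therefore
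\[
\chi\lambda^{N'^2}\hat\tau=\tau_N\tau'_{N'}+O(\lambda)\,WW'
\]
uniformly on $\R^2$, and (\ref{D}) follows for small $\lambda$.
\end{proof}

\section{Nonlocal Reductions of the MKdV System}

\subsection{Constraints on the Parameters}

The following symmetry relations are of the kind used in \cite{GP,CCF,Y}. Define
\begin{equation}\label{inv}
z^*=-\varepsilon\bar z,\qquad c^*=\frac{\varepsilon k}{\bar c},\qquad
J=\begin{pmatrix}0&1\\ \varepsilon k&0\end{pmatrix},
\end{equation}
and
\[
P^\sharp(x,t,z)=(-\varepsilon)^NJ\,\overline{P(\varepsilon x,-\varepsilon t,z^*)}\,J^{-1}.
\]
The polynomial $P^\sharp$ is monic and annihilates $(c_j^*e^{\xi(z_j^*)},1)^T$ at $z_j^*$. Its second coefficient shows that the data $(z_j^*,c_j^*)$ produce the pair $(k\bar r,k\bar q)$ evaluated at $(\varepsilon x,-\varepsilon t)$. By Proposition \ref{dress}, \emph{the reduction (\ref{red}) holds if and only if the data are invariant under $(z,c)\mapsto(z^*,c^*)$}. In that case $P^\sharp=P$.

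Pairs exchanged by this involution give the Type 1 solutions of \cite{GP}, and fixed points give Type 2. Both may occur in one solution. A fixed point needs $|c|^2=\varepsilon k$. So fixed points occur only for (\ref{T}) with $k=1$, where $z$ is imaginary, and for (\ref{S}) with $k=-1$, where $z$ is real.

In the examples we use the case $N=2$ of (\ref{tau}). With $z_{jl}=z_l-z_j$,
\begin{equation}\label{two}
\tau_2=\frac{w_1w_2+w_3w_4}{z_{13}z_{24}z_{14}z_{23}}-\frac{w_1w_3+w_2w_4}{z_{12}z_{34}z_{14}z_{23}}+\frac{w_1w_4+w_2w_3}{z_{12}z_{34}z_{13}z_{24}} .
\end{equation}
Both examples are special members of the Type 1 two-soliton family of \cite{GP}.

\subsection{Case a. ($T$-symmetric): $r=k\bar q(x,-t)$}

\textbf{Defocusing equation.} Let $k=1$, and suppose that $\tau_N(x,0)\neq0$ for all real $x$. By (\ref{log}), the function $\phi=\log|\tau_N(x,0)|$ satisfies $\phi''=-|q(x,0)|^2$, so it is concave. Let $\mu_+\ge\mu_-$ be the largest and smallest real parts of the exponents of $\tau_N(\cdot,0)$. By (F1), $\phi-\mu_\pm x$ does not tend to $-\infty$ as $x\to\pm\infty$. Concavity then forces $\mu_+\le\phi'\le\mu_-$ everywhere. Hence $\phi''=0$ and $q(\cdot,0)\equiv0$, contrary to $\tau_{N+1}(\cdot,0)\not\equiv0$. This proves Theorem \ref{A}(b).

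\medskip\noindent\textbf{Focusing equation.} Let $k=-1$, and let the solution be bounded. There are no fixed points, so all $z_j\ne0$ and Lemma \ref{nec} applies. Let $n(v)$ count the wave numbers of velocity $v$ in the right half-plane. By (\ref{bal}), the left half-plane contains the same number. The map $z\mapsto-\bar z$ changes the signs of $s$, $v$ and $\omega$. Hence $n(v)=n(-v)$, and $N\equiv n(0)\pmod 2$.

For $v=0$ we have $\omega_j=z_j^3$, and the second identity in (\ref{bal}) becomes
\[
\sum_{\Re z_j>0,\ z_j^3\in\R}z_j^3=0 .
\]
So $n(0)\ne1$, and odd $N$ requires $n(0)\ge3$. This proves the restrictions in Theorem \ref{A}(c).

\medskip\noindent\textbf{Example 1.} Take
\[
(z_1,z_2,z_3,z_4)=(1+i,\,1-i,\,-1-i,\,-1+i),\qquad (c_1,c_2,c_3,c_4)=(1,-1,1,-1).
\]
These data are invariant for $\varepsilon=1$, $k=-1$. Put $\theta=(1+i)(x-2t)$ and $\eta=(1-i)(x+2t)$. Then $\tau_2=-\frac18(1+\cosh\theta\cosh\eta)$, and
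\begin{equation}\label{ex1}
q=\frac{(1+i)\sinh\theta-(1-i)\sinh\eta}{1+\cosh\theta\cosh\eta}.
\end{equation}
Up to a factor $i$, this is an mKdV breather continued to imaginary time, in the spirit of \cite{YY}. For real $y$,
\[
|\cosh((1\pm i)y)|^2=\tfrac12(\cosh2y+\cos2y)\ge1,
\]
with equality only at $y=0$. Thus $|\cosh\theta\cosh\eta|>1$ except at the origin, where the denominator of (\ref{ex1}) equals $2$. Moreover $|\cosh\theta\cosh\eta|$ is comparable to $W=e^{|x-2t|+|x+2t|}$, which tends to infinity with $|x|+|t|$. Hence (\ref{D}) holds. The velocities are $\pm2$.

\subsection{Case b. ($S$-symmetric): $r=k\bar q(-x,t)$}

The wave numbers are now symmetric under complex conjugation. For $k=1$ none of them is real. For $k=-1$ real ones are allowed, but they always produce singularities.

\begin{lem}\label{real}
Let $k=-1$, and let $y_1<\dots<y_{2d}$, $d\ge1$, be the real wave numbers. If $\tau_N(0,t)\ne0$ on a closed time interval of length $L$, then
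\[
L\sum_{j=1}^d\big(y_{2j}^3-y_{2j-1}^3\big)\le2\pi N(2d+1).
\]
\end{lem}

\begin{proof}
The number of real wave numbers is even because $\Pi$ is a real polynomial of degree $2N$. For $x=0$ and real $z$, the identity $P^\sharp=P$ gives
\[
P=\begin{pmatrix}\alpha&\beta\\ \bar\beta&\bar\alpha\end{pmatrix},\qquad |\alpha|^2-|\beta|^2=\Pi(z).
\]
At $z=y_j$ we have $|\alpha|=|\beta|\ne0$, and $\beta/\alpha$ is a constant multiple of $e^{iy_j^3t}$. So $\alpha\neq0$ wherever $\Pi\ge0$, and $\beta\ne0$ wherever $\Pi\le0$.

Let $[\alpha]_z$ and $[\beta]_z$ be the increments of the arguments over the time interval. Then
\[
[\beta]_{y_j}-[\alpha]_{y_j}=y_j^3L ,
\]
and $[\alpha]_z\to0$ as $z\to\pm\infty$ because $\alpha$ is monic. The argument of a polynomial of degree at most $N$ changes by at most $\pi N$ along a real interval free of zeros. Apply this to the two sides $t=\mathrm{const}$ of a rectangle in the $(z,t)$-plane. We find that $[\alpha]_z$ changes by at most $2\pi N$ across each interval where $\Pi\ge0$, and that $[\beta]_z$ does the same across each interval where $\Pi\le0$. Adding these bounds over the $2d+1$ intervals gives the inequality.
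\end{proof}

Thus a bounded solution of (\ref{S}) has no real wave number, for either sign of $k$. In particular all $z_j\neq0$. By Lemma \ref{nec}, exactly $N$ wave numbers lie in the right half-plane. They come in conjugate pairs, so $N$ is even. This is the necessity in Theorem \ref{A}(a).

\medskip\noindent\textbf{Example 2.} Let $\gamma=\sqrt{2/3}$, $\zeta=\gamma+i$, $v=2\sqrt6$ and $\omega=20\gamma/3$. Both $z=\zeta+1$ and $z=\zeta-1$ satisfy $z^3-ivz=\omega$. Take
\[
(z_1,z_2,z_3,z_4)=(\zeta+1,\,\bar\zeta+1,\,\zeta-1,\,\bar\zeta-1),\qquad (c_1,c_2,c_3,c_4)=(1,-k,-1,k).
\]
These data are invariant for $\varepsilon=-1$ and either sign of $k$. With $X=x-vt$ and $Y=x+vt$ we have
\[
\xi_{1,3}=(\zeta\pm1)X+i\omega t,\qquad \xi_{2,4}=(\bar\zeta\pm1)Y+i\omega t .
\]
Formula (\ref{two}) gives $\tau_2=-\frac k{16}e^{\zeta X+\bar\zeta Y+2i\omega t}f_0$, where
\[
f_0=\cosh2x+2\cosh(4\sqrt6\,t)+k\cosh(8t-2ix).
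\]
The solution is
\begin{equation}\label{ex2}
q=\frac{2e^{i\omega t}}{f_0}\Big[e^{\zeta X}(\cosh Y+i\sinh Y)-ke^{\bar\zeta Y}(\cosh X-i\sinh X)\Big].
\end{equation}
Since $8<4\sqrt6$,
\[
\Re f_0\ge\cosh2x+\cosh(4\sqrt6\,t)\ge\tfrac12e^{|X|+|Y|}.
\]
Since $\gamma<1$, we have $W=e^{\gamma(X+Y)+|X|+|Y|}$. Hence $|\tau_2|\ge W/32$, and (\ref{D}) holds. The velocities are $\pm2\sqrt6$.

\subsection{Bounded $N$-Soliton Solutions for Even $N$}

Start from Example 1 for the focusing equation (\ref{T}), or from Example 2 for (\ref{S}). Multiplying the wave numbers by $\lambda>0$ preserves invariance under (\ref{inv}) and multiplies the velocities by $\lambda^2$. Apply Lemma \ref{glue} repeatedly, each time adjoining a much smaller copy of the example. For every even $N$ we obtain invariant data that satisfy (\ref{D}) and have $N$ distinct velocities.

Each velocity belongs to one wave number in the right half-plane and one in the left, with a common frequency. Also $\log|w_j|=(x-v_jt)\Re z_j$. So, off the lines $x=v_jt$, exactly $N$ of the $|w_j|$ exceed $1$. Every set of $N\pm1$ indices differs from this set of $N$ indices. With (\ref{D}) this gives
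\[
|q|+|r|\le C\sum_je^{-c|x-v_jt|},\qquad c>0.
\]

Finally, let $z_j,z_l$ share the velocity $v$ and the frequency $\omega$. Keep $X=x-vt$ bounded and let $t\to\pm\infty$. Of the other $w$'s, $N-1$ tend to infinity and $N-1$ tend to zero. Retaining the dominant terms in (\ref{sol}) gives
\[
q=\frac{e^{i\omega t}}{a_\pm e^{-z_jX}+b_\pm e^{-z_lX}}+o(1),\qquad a_\pm b_\pm\neq0,
\]
and the denominator has no real zero by (\ref{D}). This completes the proof of Theorem \ref{A}.

\section{General Bounded Solutions}

Let $(q,r)$ be as in Theorem \ref{B}. Replacing it by $K^{-1}(q,r)(x/K,t/K^3)$, we may assume $K=1$. By the Appendix, the first two $x$-derivatives of $q$ and $r$ are then bounded by an absolute constant.

\subsection{Solutions of the Lax Pair for Large $z$}

For a solution $\psi$ of (\ref{lax}), the ratio $m=\psi_2/\psi_1$ satisfies
\begin{equation}\label{ric}
m_x=r-zm-qm^2,\qquad m_t=i(V_{21}-2V_{11}m-V_{12}m^2).
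\end{equation}
The key point is that, for \emph{every} $z\ne0$, the function $e^{\xi}$ grows in some real direction.

\begin{lem}\label{weyl}
There is an absolute constant $\rho$ such that, for $|z|>\rho$, the system (\ref{ric}) has exactly one solution on $\R^2$ with $|m|\le1$. It is holomorphic in $z$, and $|m|\le\min(1/2,C/|z|)$.
\end{lem}

\begin{proof}
For $z_0=|z_0|e^{i\varphi}$ choose the direction
\[
p=\big(|z_0|^{-1}\cos\varphi,\ -|z_0|^{-3}\sin3\varphi\big),
\]
and put $\mu=\xi(p)$. At $z=z_0$ we have $\Re\mu=\cos^2\varphi+\sin^23\varphi$, which has a positive minimum $2c$ over $\varphi$. So $\Re\mu\ge c$ for $z$ near $z_0$.

Along $p$ the system (\ref{ric}) reads $\partial_pm=-\mu m+g(m)$. Here $g$ is quadratic in $m$, with coefficients that are $O(1/|z_0|)$ uniformly on $\R^2$. Consider the map
\[
m\mapsto\int_0^\infty e^{-\mu y}\,g(m)(\,\cdot-yp)\,dy
\]
on the unit ball of bounded continuous functions on $\R^2$. If $|z_0|>\rho$ and $\rho$ is large, it is a contraction into the ball of radius $C/|z_0|\le1/2$. Its fixed point $m$ is holomorphic in $z$. On each line parallel to $p$, it is the only solution of the $p$-equation with $|m|\le1$.

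Take one such line, and transport the values of $m$ a short distance by the Riccati equation in a transversal direction. The coefficients are bounded, so the transported values stay in the unit disc along the whole line. By compatibility of (\ref{lax}) they solve the $p$-equation on the new line. By uniqueness they equal $m$. Thus $m$ solves both equations (\ref{ric}). Uniqueness also shows that the definitions near different points $z_0$ agree.
\end{proof}

Exchanging $q$ with $r$ and $z$ with $-z$ gives the corresponding function $\tilde m$ for the ratio $\psi_1/\psi_2$. Both functions are convergent power series in $1/z$, and their coefficients are determined by the $x$-equations:
\[
m=\frac rz-\frac{r_x}{z^2}+\cdots,\qquad \tilde m=-\frac qz-\frac{q_x}{z^2}+\cdots .
\]
Substitution gives $V_{11}+V_{12}m=\frac12z^3+O(1/z)$. Hence the solution with ratio $m$ satisfies
\[
d\log\psi_1=(\tfrac12z+qm)\,dx+i(V_{11}+V_{12}m)\,dt=\tfrac12d\xi+O(1/z).
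\]
Similarly, the solution with ratio $\tilde m$ satisfies $d\log\psi_2=-\frac12d\xi+O(1/z)$.

Let $\Phi$ be the fundamental matrix of (\ref{lax}) with $\Phi(0,0,z)=I$. It is entire in $z$ and has determinant $1$. Let $m_0,\tilde m_0$ be the values of $m,\tilde m$ at the origin. We have shown that
\begin{equation}\label{fact}
\Phi\Gamma=ME,\qquad \Gamma=\begin{pmatrix}1&\tilde m_0\\ m_0&1\end{pmatrix},\qquad M=I+\frac{M_1}z+\cdots,
\end{equation}
where $M$ is holomorphic for $|z|>\rho$. It is invertible there because $\det M=1-m_0\tilde m_0$. Also $q=-(M_1)_{12}$ and $r=(M_1)_{21}$.

\subsection{The Tau Function}

We now follow the construction of \cite{SW}. Let $H$ be the space of square integrable row vectors on $|z|=2\rho$ that contain only negative powers of $z$, and let $\pi_-$ be the orthogonal projection onto $H$. For a matrix function $X$ analytic near the circle, put $\T(X)u=\pi_-(uX)$.

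The difference $\T(XY)-\T(Y)\T(X)$ is a product of two Hankel operators and is of trace class. It vanishes if $X$ is holomorphic outside the circle, including infinity, or if $Y$ is holomorphic inside. In particular $\T(\Gamma)$ and $\T(E)$ have inverses $\T(\Gamma^{-1})$ and $\T(E^{-1})$. With $\Lambda=E\Gamma^{-1}$, define
\begin{equation}\label{fred}
f(x,t)=\det\big(\T(\Gamma)\,\T(\Lambda)\,\T(E^{-1})\big),\qquad (x,t)\in\C^2 .
\end{equation}
The operator is the identity plus an entire family of trace class operators. By the standard properties of Fredholm determinants \cite{Sim}, $f$ is entire, $f\ne0$ exactly when $\T(\Lambda)$ is invertible, and $f\,\T(\Lambda)^{-1}$ is entire.

For real $(x,t)$, (\ref{fact}) gives $\Lambda=M^{-1}\Phi$. So $\T(\Lambda)=\T(\Phi)\T(M^{-1})$ is invertible, and $f\neq0$. Since $\pi_-(M\Lambda)=0$, we have, row by row,
\begin{equation}\label{M}
M=I-\T(\Lambda)^{-1}\pi_-(\Lambda).
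\end{equation}
Thus $fM_1$ extends to an entire function. This proves Theorem \ref{B}(a).

\subsection{Approximation by $N$-Soliton Solutions}

Truncate the series of $m_0$ and $\tilde m_0$ after the term $z^{-N}$, and call the results $m_N$ and $\tilde m_N$. By Cauchy's estimates, the errors are at most $2^{-N-1}$ for $|z|\ge2\rho$.

If (\ref{red}) holds, then $\varepsilon k\,\overline{m(\varepsilon x,-\varepsilon t,z^*)}$ solves the $x$-equation for $\tilde m$. Hence
\begin{equation}\label{msym}
\tilde m_0(z)=\varepsilon k\,\overline{m_0(z^*)},
\end{equation}
and the truncations satisfy the same relation.

Let $\Gamma_N$ be the matrix $\Gamma$ formed with $m_N,\tilde m_N$, and let $P^0=z^N\Gamma_N$. This is a monic matrix polynomial. The discriminant and the constant term of $\det P^0$ are polynomials in the real and imaginary parts of the coefficients. Neither vanishes for $m_N=z^{-N}$, $\tilde m_N=\pm z^{-N}$. So we may change $m_N,\tilde m_N$ by less than $2^{-N-2}$ on $|z|\ge2\rho$, keeping (\ref{msym}) when it applies, and arrange that $\det P^0$ has $2N$ simple nonzero roots $z_j$.

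These roots satisfy $m_N\tilde m_N=1$, so $|z_j|<2\rho$. The kernel of $P^0(z_j)$ is spanned by $(c_j,1)^T$, where $c_j=-\tilde m_N(z_j)\ne0$. Let $(q_N,r_N)$ be the solution with data $(z_j,c_j)$. Under (\ref{msym}) we have $(P^0)^\sharp=P^0$, so the data are invariant and $(q_N,r_N)$ satisfies (\ref{red}).

Fix a compact subset of $\R^2$, and put $\Lambda_N=E\Gamma_N^{-1}$. Then $\Lambda_N-\Lambda=O(2^{-N})$ on the circle, uniformly on the compact set. So $\T(\Lambda_N)$ is invertible for large $N$, and (\ref{M}) with $\Lambda_N$ defines a matrix $M^{(N)}=M+O(2^{-N})$ in $L^2$. It remains to identify this matrix.

Suppose that a polynomial row $u$ of degree less than $N$ satisfies $u(z_j)(w_j,1)^T=0$ for all $j$. Then $z^{-N}u\Lambda_N=uE(P^0)^{-1}$ is entire, so $z^{-N}u\in\ker\T(\Lambda_N)$ and $u=0$. Hence $\tau_N\ne0$ on the compact set.

Next, $\Phi_N=M^{(N)}\Lambda_N$ is holomorphic inside the circle, and so is
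\[
z^NM^{(N)}=\Phi_NP^0E^{-1}.
\]
The left side is therefore a monic polynomial of degree $N$, and it annihilates $(w_j,1)^T$ at $z_j$. It is the matrix $P$ of Proposition \ref{dress}. Comparing the coefficients of $1/z$ in $M^{(N)}$ and $M$ proves Theorem \ref{B}(b).

\subsection{Solutions with a Period}

A solution is \emph{finite-gap} if some nonzero traceless matrix polynomial $Y(x,t,z)$ in $z$ satisfies
\begin{equation}\label{Y}
Y_x=[U,Y],\qquad Y_t=i[V,Y].
\end{equation}
This says that $(q,r)$ solves a stationary equation of the AKNS hierarchy \cite{GH}.

Let $p\neq0$ be a period. By uniqueness in Lemma \ref{weyl}, it is also a period of $m$ and $\tilde m$. So translation by $p$ multiplies the columns of $ME$ by $\mu$ and $\mu^{-1}$, where $\mu(z)=e^{\xi(p)/2}(1+O(1/z))$ is holomorphic for $|z|>\rho$.

The traceless part $Z$ of $\Phi(\cdot+p)\Phi^{-1}$ is entire in $z$ and solves (\ref{Y}). For $|z|>\rho$,
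\[
Z=hM\sigma_3M^{-1},\qquad h=\tfrac12(\mu-\mu^{-1})\not\equiv0 .
\]
Thus $h^2=-\det Z$ is entire, is independent of $(x,t)$, and has only zeros of even order in $|z|>\rho$. We can write $h^2=Qg^2$, where $Q$ is a polynomial and $g$ is entire with no zeros in $|z|\le2\rho$.

The matrix $Y=Z/g$ is holomorphic in this disc. Outside it equals $(h/g)M\sigma_3M^{-1}$, and $(h/g)^2=Q$. Hence $Y$ is entire and of polynomial growth, so it is a polynomial. This proves Theorem \ref{B}(c).

\subsection{An Exact Criterion for $N$-Soliton Solutions}

\begin{cor}\label{crit}
An $N$-soliton solution of (\ref{sys}) is bounded if and only if (\ref{D}) holds.
\end{cor}

\begin{proof}
Only necessity remains, and we may take $K=1$. The quotient $P_{21}/P_{11}$ is a series in $1/z$ that vanishes at infinity and solves (\ref{ric}), so it equals $m$. The two polynomials have no common zero. Hence the zeros of the monic polynomial $P_{11}$ lie in $|z|\le\rho$. So the coefficients of $P_{11}$ and of $P_{21}=mP_{11}$ are bounded on $\R^2$. The same holds for the second column.

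Suppose that $\tau_N/W\to0$ along a sequence. Pass to a subsequence on which $P$ and the vectors $(w_j,1)/\max(1,|w_j|)$ converge. The limit of $P$ is monic with determinant $\Pi$, and the limit vectors span its kernels at the $z_j$. The linear system in (F2) then has determinant $\lim D_N/W=0$, which contradicts (F2).
\end{proof}

\section{Concluding Remarks}

We have constructed bounded, localized $N$-soliton solutions of every even order for three of the four equations (\ref{T}), (\ref{S}), and shown that the fourth has no nonsingular soliton solution. For the $S$-symmetric equations the list of possible orders is complete. By Lemma \ref{glue} and Corollary \ref{crit}, any two bounded multi-solitons with nonzero wave numbers can be superposed at separated scales. Theorem \ref{B} shows that every bounded solution of these equations is a limit of Hirota solutions.

Some limits of the results should be noted. For the focusing $T$-symmetric equation we have not decided whether the standing bound states allowed by Theorem \ref{A}(c) exist, so odd $N\ge3$ remains open in that case. The approximants in Theorem \ref{B}(b) need not be bounded on the whole plane. Indeed, constants solve the defocusing equation (\ref{T}), all of whose solitons are singular. We do not know whether that equation has a nonconstant bounded solution.

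Finally, Theorem \ref{B} does not extend to the $ST$-symmetric equations, where $a$ is real. Even, real, non-analytic Schwartz initial data for the local mKdV equation give bounded solutions of those equations that are not analytic.

\section{Appendix}

We show that a smooth solution of (\ref{sys}) with $|q|,|r|\le1$ has $q_x,q_{xx},r_x,r_{xx}$ bounded by an absolute constant.

The operator $\mathcal L=\partial_t-i\partial_x^3$ has symbol $i\kappa_2-\kappa_1^3$, which vanishes only at the origin. Give $x$ weight $1$ and $t$ weight $3$, so that the homogeneous dimension is $4$. The reciprocal of the symbol is locally integrable, smooth off the origin and homogeneous of degree $-3$. Its inverse Fourier transform $\mathcal E$ is therefore a fundamental solution that is smooth off the origin and homogeneous of degree $-1$. For $j\le2$, the derivative $\partial_x^j\mathcal E$ has degree $-1-j>-4$ and is locally integrable.

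Let $\chi$ be a smooth cutoff supported in $[-1,1]^2$ and equal to $1$ near the origin. Put $\chi_\lambda=\chi(x/\lambda,t/\lambda^3)$ for $0<\lambda\le1$. Every smooth $u$ satisfies
\[
u=(\chi_\lambda\mathcal E)*\mathcal Lu+h_\lambda*u,\qquad h_\lambda=\lambda^{-4}h(x/\lambda,t/\lambda^3),
\]
with a fixed smooth $h$ supported in $[-1,1]^2$. Hence, at any point,
\begin{equation}\label{est}
|\partial_x^ju|\le C\lambda^{3-j}\sup|\mathcal Lu|+C\lambda^{-j}\sup|u|,\qquad j=1,2,
\end{equation}
where the suprema are over the square of half-width $\lambda$ about that point.

For $u=q$ we have $|\mathcal Lq|\le6|q_x|$. Choose $\lambda_0\le1$ with $6C\lambda_0^2\le1/4$, and put $\lambda_n=2^{-n}\lambda_0$. Fix a point, and let $b_n$ be the maximum of $|q_x|$ on the square of half-width $\lambda_0+\dots+\lambda_{n-1}$ about it, with $b_0$ the value at the point. Then (\ref{est}) gives
\[
b_n\le\tfrac14b_{n+1}+C2^n/\lambda_0 .
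\]
The squares stay in a compact set, so the $b_n$ are bounded. Iteration gives $b_0\le2C/\lambda_0$. Now (\ref{est}) with $j=2$ and $\lambda=1$ bounds $q_{xx}$. The same argument applies to $r$.

\end{document}
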